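# Two computer-free cases of the Barnette–Goodey conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardoš proved, with the help of a computer, that every 3-connected planar cubic graph with faces of size at most 6 is Hamiltonian. We do not obtain a simpler proof of the whole theorem. We give short computer-free proofs of two cases: graphs with no odd face, and graphs whose faces of size less than 6 are far from each other. The remaining graphs are not covered.

## 1 Introduction

Tutte [15] showed that a 3-connected planar cubic graph need not be Hamiltonian. Barnette and Goodey conjectured that this cannot happen when all faces have size at most 6. Goodey settled the cases where the face sizes are 4 and 6 [2], or 3 and 6 [3]. Marušič [8] treated the leapfrogs of fullerenes with an odd number of faces. The full statement is due to Kardoš.

**Theorem 1** (Kardoš [6]). *Every 3-connected planar cubic graph with faces of size at most 6 is Hamiltonian.*

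Call a face *small* if its size is less than 6. The proof in [6] has three parts: a construction for distant small faces, a computer analysis of about 15,000 patches of close small faces, and the verification for graphs on at most 316 vertices [1]. We know of no simpler proof. Barnette's conjecture on bipartite graphs was recently proved by OpenAI [9] (see also [7]), but that argument does not allow odd faces.

**This paper falls short of a new proof of Theorem 1.** We prove the following two cases of it.

**Theorem 2.** *Every 3-connected planar cubic graph with faces of sizes 4 and 6 only is Hamiltonian.*

**Theorem 3.** *There is a constant $D$ with the following property. Let $G$ be a 3-connected planar cubic graph with faces of size at most 6. If every two small faces of $G$ are at distance at least $D$ in the dual graph, then $G$ is Hamiltonian.*

Only the proofs are offered as new. Theorem 2 is Goodey's, and it also follows from [9]. Our proof is a one-page extremal argument. It uses Thurston's height function [12], and its move resembles the alternating strips of Umans and Lenhart [14]. It was suggested by the use of positive circulations in [9].

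The proof of Theorem 3 is a simplification of the construction in [6, Section 3]. The residual graph, the use of the Payan–Sakarovitch theorem and the parity count come from there and from [8]. Our walls are the $\Gamma$-paths of [6] and are close to the Clar chains of Graver and Hartung [5]. Pairing the pentagons and 3-coloring the rest is an idea of Graver [4].

We dispense with the Hamiltonian triangulation, the nine colorings and the generalized 2-factors of [6]. One operation changes the parity, and Euler's formula gives the connectivity. The price is a very large $D$, which we do not compute.

Section 2 contains two reductions and the geometry we need. We prove Theorem 3 in Section 3 and Theorem 2 in Section 4.

## 2 Preliminaries

Throughout, $G$ is a 3-connected plane cubic graph with faces of size at most 6, and $T$ is its dual. Thus $T$ is a simple triangulation with $n$ vertices and $2n-4$ faces, and $\sum_v(6-d(v))=12$. A vertex of $T$ is *small* if its degree is less than 6, and *odd* if its degree is odd. The *link* of a vertex is the cycle of its neighbors.

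### 2.1 First reduction

Make each vertex of $T$ black or white. An edge is *monochromatic* if its ends have the same color. Let $\beta$ be the cycle rank of the spanning subgraph formed by the monochromatic edges. We call the assignment a *coloring* if no face is monochromatic. In a coloring, each face has exactly one monochromatic edge.

**Lemma 1** (Stein [11]). *If some assignment has $\beta=0$, then $G$ is Hamiltonian.*

*Proof.* No face is monochromatic, so the duals of the bichromatic edges form a 2-factor of $G$. This 2-factor is connected, because the monochromatic edges of $T$ contain no cycle. □

### 2.2 Second reduction

Consider a coloring whose black vertices form a set $B$ inducing a forest with $k\ge3$ components. Every face has one or two black vertices, and exactly $2(|B|-k)$ faces have two. Hence $\sum_{v\in B}d(v)=2n-4+2(|B|-k)$, that is,

$$k=n-2-\tfrac12\sum_{v\in B}(d(v)-2).\tag{1}$$

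Let $W$ be the graph induced by the white vertices. Every separating set of a triangulation contains a cycle. It follows that $W$ is connected and that each face of $W$ contains exactly one black component.

The link of a white vertex has no two consecutive white vertices. So $W$ has maximum degree at most 3, and a vertex of degree 3 in $W$ has a link of length 6 with alternating colors.

Repeatedly delete the vertices of degree 1 from $W$, and then suppress the vertices of degree 2. The result is the *residual graph* $H$. It is a connected plane cubic multigraph with $k$ faces and $2k-4$ vertices.

**Theorem 4** (Payan and Sakarovitch [10]). *A cyclically 4-edge-connected cubic graph whose order is congruent to 2 modulo 4 has a stable set $S$ whose deletion leaves a tree.*

**Lemma 2.** *If $k$ is odd and $H$ is simple and cyclically 4-edge-connected, then $G$ is Hamiltonian.*

*Proof.* Take $S\subseteq V(H)$ from Theorem 4. No edge of $H$ has both ends in $S$. Therefore $W-S$ arises from the tree $H-S$ by subdividing edges and attaching pendant trees, so it is a tree.

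Recolor $S$ black. The vertices of $S$ are pairwise non-adjacent and have alternating links, so we still have a coloring. A black cycle would have white vertices on both sides, which is impossible since $W-S$ is connected. Thus $\beta=0$, and Lemma 1 applies. □

### 2.3 Structure of the triangulation

Following Thurston [13], make every face of $T$ a unit equilateral triangle. We obtain a sphere $\Sigma$ that is flat except at the small vertices. A small vertex $v$ is a cone point of curvature $(6-d(v))\pi/3$.

Distances between vertices in $T$ and in $\Sigma$ differ by a factor of at most $2/\sqrt3$. So we may measure all distances in $\Sigma$, including those in Theorem 3.

A *geodesic loop* is a simple closed curve that is straight and avoids the cone points, except possibly at one base point. We use the standard fact that, in non-negative curvature, the distance to the boundary of a convex domain is a concave function.

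**Lemma 3.** *Suppose that the small vertices are pairwise at distance at least $D$. Then every geodesic loop is longer than $D/2$. Consequently, a ball of radius at most $D/4$ is a flat disc if it contains no cone point, and is a disc around the apex of a cone if it is centered at a cone point.*

*Proof.* Take a geodesic loop of length $\ell$. On one of its sides the angle $\alpha$ at the base point is at most $\pi$, so this side is convex. By the Gauss–Bonnet formula, its interior has curvature $\pi+\alpha\in(\pi,2\pi]$. It therefore contains at least two cone points.

Push the boundary of this side inwards at unit speed. The remaining region stays convex. Its perimeter decreases at a rate at least the total turning of its boundary, which is $2\pi$ minus the curvature inside.

When the first cone point $p$ is reached, the perimeter is at most $\ell$. From then on the rate is at least $\pi/3$, so the region vanishes within time $3\ell/\pi$. A second cone point is thus within distance $\ell/2+3\ell/\pi<2\ell$ of $p$. Hence $\ell>D/2$.

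A growing ball keeps its standard shape until it reaches a new cone point or touches itself. In the latter case two radii form a geodesic loop. □

A proper 3-coloring of one face of $T$ extends uniquely along any curve avoiding the odd vertices. We call the three colors *classes*, to distinguish them from black and white. Going around a vertex of even degree preserves the classes. Going around an odd vertex fixes its own class and exchanges the other two.

In a flat region with well-defined classes, the vertices of one class form a triangular lattice $\Lambda$ of side $\sqrt3$. Each edge of $\Lambda$ crosses one edge of $T$. The ends of that edge of $T$ are the centers of the two adjacent triangles of $\Lambda$, and they belong to the other two classes.

Choose one of those two classes, and direct each edge of $\Lambda$ so that the chosen class is on its left. Then every triangle of $\Lambda$ is a directed cycle, and the lines of $\Lambda$ run in three directions at $120^\circ$ to each other. At each vertex, a directed path either goes straight or has a *bend*, where its two edges enclose an angle of $60^\circ$.

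A *coarse lattice* is one of the $100^2$ translates of $100\Lambda$ inside $\Lambda$. Each of its edges is a straight directed path of 100 edges of $\Lambda$.

Any curve can be followed, within distance 400, by a directed walk in a coarse lattice. To see this, follow the curve along edges of the coarse triangles it meets. Then replace each edge used backwards by the other two sides of a coarse triangle.

## 3 Proof of Theorem 3: Finding a coloring

If all small vertices have degree 3, then $G$ is Hamiltonian by Goodey's theorem on graphs with faces of sizes 3 and 6 [3]. Otherwise, since $\sum_v(6-d(v))=12$, there is a vertex of degree 4 or there are at least three vertices of degree 5.

We call a distance *large* if it is at least $cD$ for an absolute constant $c>0$. Only finitely many such constants occur. We take $D$ so that every large distance exceeds $10^4$.

### 3.1 Phase 1: Pair the odd vertices

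**Lemma 4.** *There are disjoint open discs $U_1,\dots,U_m$ in $\Sigma$ and sets $\gamma_i\subset U_i$ with the following properties.*

1. *Each $\gamma_i$ is a vertex of degree 4, or an arc joining two odd vertices that have the same class along the arc.*
2. *Every small vertex is a set $\gamma_i$ or an end of one, and $\gamma_i$ is at a large distance from $\partial U_i$.*
3. *The set $\gamma_1$ is a vertex of degree 4 or joins two vertices of degree 5.*

*Proof.* We first ignore distances. Each vertex of degree 4 is a set $\gamma_i$, and we construct disjoint arcs one at a time. Going around a finished arc preserves the classes, since the same transposition is applied twice.

Suppose that at least three odd vertices are unpaired. Join three of them to a common point by a tripod that avoids the earlier arcs and the other small vertices. If two of the three have the same class along the tripod, join them within it.

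Otherwise the three vertices $p,q,r$ have distinct classes. Join $p$ to $q$ by an arc that runs alongside the tripod and passes around $r$. Passing around $r$ exchanges the classes of $p$ and $q$, so they have the same class along this arc.

When two odd vertices remain, join them by any arc avoiding the other sets $\gamma_i$. Going around this arc amounts to going around all the other sets, so it preserves the classes. The two transpositions are therefore equal, and the two ends have the same class.

If there is no vertex of degree 4, we start with three vertices of degree 5. This gives the third property.

To control distances, let $\delta=D/100$. Take a maximal $\delta$-separated subset of $\Sigma$ containing the small vertices, and a Delaunay triangulation of $\Sigma$ on this set. Its triangles have circumradius at most $\delta$. By Lemma 3 no edge is a loop, so all sides are at least $\delta$ and all angles are at least $30^\circ$.

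Each step above only requires a path in the complement of a subcomplex, or a path along the boundary of a regular neighborhood. It can therefore be done in the 1-skeleton after a fixed number of barycentric subdivisions, and there are at most six steps. Subdivide twice more, and let $U_i$ be the open star of $\gamma_i$. After a bounded number of subdivisions, disjoint subcomplexes are at a large distance. □

The classes are now well defined on $\Sigma\setminus\bigcup\gamma_i$. Let $c_i$ be the class of the small vertices of $\gamma_i$. This one class is well defined throughout $U_i$. Name the classes $1,2,3$ so that $c_1=1$.

### 3.2 Phase 2: Build the walls

A *wall* is a path or cycle in the lattice of one class, subject to one condition. Within distance 40 of any of its bends or ends, the wall must consist only of the straight runs issuing from that point.

**Lemma 5.**

(a) *Suppose that $\gamma_i$ is an arc from $p$ to $q$ and $c_i\ne2$. Then $U_i$ contains a wall of class $c_i$ from $p$ to $q$ with the following property. If the classes are extended from the outside of $U_i$ to the complement of the wall, every edge of $T$ crossed by the wall has both ends in class 2.*

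(b) *The disc $U_1$ contains a closed wall of class 3 surrounding $\gamma_1$, at a large distance from $\gamma_1$. Every edge of $T$ crossed by this wall has its outer end in class 2 and its inner end in class 1.*

*All these walls are at a large distance from the boundaries of their discs.*

*Proof.* (a) Cut $U_i$ along two slits from $p$ and $q$ to $\partial U_i$. We choose them in a further subdivision, disjoint from each other and from the rest of $\gamma_i$. The remaining region $N$ is flat and simply connected, so it can be developed into the plane.

Give $N$ the classes that agree with the global ones on the left of $\gamma_i$. On the right, the two systems differ by exchanging the two classes other than $c_i$. Let $\Lambda$ be the lattice of class $c_i$, directed with class 2 on the left.

Take a ball around $p$, of radius $cD$ for a small $c$, in which the arc and the slit are two radii. Rotate the concentric ball of half the radius through an angle of at most $\pi$, and interpolate in the annulus between them. This changes distances by a bounded factor, and it turns the developed direction in which $\gamma_i$ leaves $p$ by the chosen angle.

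Do the same at $q$. We may thus assume that $\gamma_i$ begins and ends with segments of large length, which follow directed lines of $\Lambda$ in two different directions.

In the development these two lines meet at a point of $\Lambda$. Hence some coarse lattice contains both lines. Pull this lattice back to $N$. Follow $\gamma_i$ exactly along the halves of the end segments nearest to $p$ and $q$, and follow the rest by a directed walk in the coarse lattice. Then erase loops.

We obtain a directed path from $p$ to $q$. Its bends are coarse vertices at a large distance from $\partial N$, and near $p$ and $q$ it consists of a single straight run. So it is a wall.

Each edge crossed by this wall has its left end in class 2. In the classes of $N$, its right end lies in the class other than $2$ and $c_i$. This is class 2 for the classes extended from the right.

(b) The annulus $U_1\setminus\gamma_1$ is flat and has well-defined classes. It contains a core curve at a large distance from its boundary. The curvature enclosed is $2\pi/3$, so the development changes by a rotation through $120^\circ$ when we go around the annulus.

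This rotation preserves the lattice of class 3. It permutes the $100^2$ coarse lattices of that class in orbits of size 1 or 3. As $3\nmid100^2$, one coarse lattice is fixed, and it is therefore well defined on the annulus.

Direct it with class 2 on the left. Follow the core curve by a closed directed walk, in the sense that keeps the outside on the left. Split this walk into cycles. Their winding numbers lie in $\{0,\pm1\}$ and add up to that of the walk, so one cycle goes around $\gamma_1$ in the same sense. This cycle is the required wall. □

### 3.3 Phase 3: Obtain both parities

We define two colorings. For the first, place a wall from Lemma 5(a) in every disc $U_i$ to which it applies. Off the walls, class 2 is then well defined everywhere. Make the vertices of class 2 black. Make all other vertices, including those on walls, white.

The second coloring agrees with the first outside $U_1$. In $U_1$ we use the closed wall from Lemma 5(b) and no other wall. The black vertices of $U_1$ are those of class 2 outside this wall and those of class 1 inside it.

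In both assignments, a face crossed by a wall has two black vertices, and every other face has exactly one. So both are colorings.

The black edges are exactly the edges crossed by walls. A black vertex has two black neighbors only when it is the center of the lattice triangle inside a bend. Hence the black components are single vertices, single edges, and one path on three vertices at each bend.

We make one adjustment to both colorings. For each black vertex of degree 3, we recolor one of its neighbors black. That neighbor has an alternating link, so we still have a coloring. Three isolated black vertices become the leaves of a black star.

The small vertices of $U_1$ are white in the first coloring and black in the second. All other small vertices have the same color in both. Vertices of degree 6 contribute 4 to the sum in (1). A vertex of degree 4 contributes 2, and two vertices of degree 5 contribute 6.

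The two sums therefore differ by 2 modulo 4, so the two values of $k$ have opposite parities. Fix the coloring for which $k$ is odd, and let $H$ be its residual graph.

### 3.4 Phase 4: Check the residual graph

Call the bends and the small vertices *marks*. Any two marks are at distance at least 40.

**Lemma 6.** *Every face of $H$ has size at least 4. Each face of size less than 6 has its black component within distance 3 of a mark. For each mark, the sum of $6-|f|$ over these faces $f$ is at most 3.*

*Proof.* The face of $W$ containing a black tree $K$ has a boundary walk of length
$$\sum_{v\in K}d(v)-4(|K|-1).$$
If $K$ consists of one, two or three vertices of degree 6, this length is 6, 8 or 10, respectively. To get the size of the face in $H$, we subtract the visits to deleted or suppressed vertices. Each maximal black run in the link of a white vertex is one visit.

Away from vertices of degree 3, the white vertices have the following links, where b is black and w is white.

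| White vertex | Link |
|---|---|
| degree 6, not on a wall | bwbwbw |
| straight vertex of a wall | bbwbbw |
| bend | bbbwbw |
| degree 5 (an end of a wall) | bbwbw |
| degree 4 | bwbw |

All but the first type are suppressed. So the face of a single black edge has size $8-2=6$, and the face of a black path at a bend has size $10-3=7$.

The face of an isolated black vertex has size equal to its degree, with the following exceptions. One such face of size 5 lies next to each bend, one lies next to each white vertex of degree 5, and two lie next to each white vertex of degree 4.

Now let $t$ be a white vertex of degree 3. It is an end of a wall and has link bbw. It is deleted, and its white neighbor $w$ is suppressed. The face of the black edge in the link of $t$ loses one visit to $t$, two visits to $w$, and one visit to the next vertex of the wall. Its size is 4. The other face at $w$ has size 5.

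Finally, let $t$ be a black vertex of degree 3 with neighbors $x,y,z$, where $x$ was recolored. The three white neighbors $y,z,x'$ of $x$ are suppressed. The face of the black star has size $9-3=6$. The other face at $y$ and $z$ has size 4, and the other face at $x'$ has size 5. □

**Lemma 7.** *The graph $H$ is simple and cyclically 4-edge-connected.*

*Proof.* Since $H$ has more than two vertices, it suffices to show that every cut with at most three edges consists of the three edges at a vertex. Suppose otherwise, and choose a counterexample with the least number $j\le3$ of edges.

By minimality, both sides are connected. Also, no vertex meets two edges of the cut, since moving such a vertex to the other side would give a smaller cut.

The cut corresponds to a simple closed curve through $j$ faces of $H$. Draw it through the black component in each of these faces, and let it cross each cut edge at the midpoint of an edge of $T$. The black components have diameter at most 2, so the curve has length at most $3(2+\sqrt3)<12$.

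The curve lies in a ball of radius 6 containing no cone point, or in a ball of radius 12 centered at a cone point. By Lemma 3 this ball is a disc. Let $X$ be the side of the cut enclosed by the curve within this disc.

In $H[X]$, exactly $j$ vertices have degree 2 and the others have degree 3. Euler's formula gives $\sum_f(6-|f|)=12-2j$, the sum being over all faces of $H[X]$.

Let $\ell$ be the size of the face of $H[X]$ containing the cut. All vertices of degree 2 lie on this face, so $\ell\ge j$. The other faces are faces of $H$, and for them
$$\sum_f(6-|f|)=6-2j+\ell .$$
This is at least 4 unless $j=\ell=3$. In that case $H[X]$ would be a triangle bounding a face of $H$, contrary to Lemma 6. So the sum is at least 4.

All these faces lie in a ball of radius at most 12. At most one mark is within distance 15 of its center. By Lemma 6 the sum is at most 3, a contradiction. □

Since $k$ is odd, Lemmas 2 and 7 show that $G$ is Hamiltonian. This proves Theorem 3. □

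## 4 Proof of Theorem 2: Graphs without odd faces

This section uses only Lemma 1. All degrees in $T$ are now 4 or 6, and Euler's formula provides a vertex $r$ of degree 4.

Since $G$ is bipartite, we can direct the edges of $T$ so that every face is a directed triangle. Incoming and outgoing edges then alternate around each vertex. Colorings exist: take a proper 3-coloring of $T$ and make one class black.

Given a coloring, assign weight $1$ to each bichromatic edge and weight $-2$ to each monochromatic edge. The weights add up to zero on every face. Hence there is a unique *height* function $h$ with $h(r)=0$ such that $h(v)-h(u)$ is the weight of each edge $u\to v$.

Choose a coloring that minimizes $\beta$ and, subject to this, minimizes $\sum_v h(v)$. By Lemma 1 it suffices to prove that $\beta=0$. Suppose that there is a monochromatic cycle $C$.

### 4.1 Climb to a peak

Call a vertex a *corner* if at least two of its outgoing edges are monochromatic. Call it a *peak* if all of them are. Every incoming edge of a corner shares a face with a monochromatic outgoing edge, so it is bichromatic.

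Let $y$ be a corner that is not a peak. Then $y$ has degree 6 and has exactly one bichromatic outgoing edge $y\to z$. In each of the two faces $y\to z\to a\to y$ on this edge, the edge $a\to y$ is bichromatic, so $z\to a$ is monochromatic. Thus $z$ is a corner, and $h(z)=h(y)+1$.

Let $y_1$ be a highest vertex of $C$. Both edges of $C$ at $y_1$ are outgoing, so $y_1$ is a corner. Repeating the step above gives corners $y_1,\dots,y_m$ of consecutive heights, where $y_m$ is a peak.

An edge between two corners is bichromatic, so the heights of its ends differ by 1. Hence $y_1\dots y_m$ is an induced path.

### 4.2 Recolor the path

Changing the color of a peak gives another coloring. Relative to the other vertices, it lowers the height of the peak by 3.

Change the colors of $y_m,y_{m-1},\dots,y_1$ in this order. Each is a peak when its turn comes. So the result is a coloring in which these $m$ vertices have been lowered by 3.

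To estimate the change in $\beta$, we make the same changes in the order $y_1,\dots,y_m$, allowing monochromatic faces on the way. We use two facts.

- Removing a vertex from its color lowers $\beta$ by at least 1 if it lies on a monochromatic cycle, and by at least 2 if it lies on two monochromatic faces.
- Giving a vertex a color in which it has $s\ge1$ neighbors, lying in $t$ components, raises $\beta$ by $s-t$.

On one side of $C$, the vertex $y_1$ has exactly one neighbor, and that neighbor has the opposite color. The cycle $C$ separates it from the other neighbors of that color.

Suppose that $m=1$. Then $\beta$ changes by at most $-1+0$ if $d(y_1)=4$, and by at most $-1+1$ if $d(y_1)=6$.

Suppose that $m\ge2$.

1. The vertex $y_1$ has four neighbors of the opposite color, lying in two components. Recoloring it changes $\beta$ by at most $-1+2$, and puts $y_2$ on two monochromatic faces.
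2. For $1<i<m$, the neighbors of $y_i$ of the opposite color form, at its turn, a path on three vertices centered at $y_{i+1}$. Recoloring $y_i$ changes $\beta$ by at most $-2+2$, and puts $y_{i+1}$ on two monochromatic faces.
3. At its turn, $y_m$ has one neighbor of the opposite color if $d(y_m)=4$, and two if $d(y_m)=6$. Recoloring it changes $\beta$ by at most $-2+0$ or $-2+1$, respectively.

In all cases $\beta$ does not increase, and it decreases if $d(y_m)=4$. By the minimality of $\beta$, we have $d(y_m)=6$.

Now all of $y_1,\dots,y_m$ have degree 6, so none of them is $r$. The new coloring has the same $\beta$, and its sum of heights is smaller by $3m$. This contradicts our choice and proves Theorem 2. □

## 5 Concluding remarks

The graphs of Theorem 1 not treated here are those having an odd face and also two small faces at distance less than $D$. There are infinitely many of them, and for them we know no proof other than [6].

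Each of our arguments fails on these graphs for a specific reason. The argument of Section 4 needs a global height function, whereas going around an odd vertex reverses the edge directions that define it. The argument of Section 3 needs room for the walls, and it needs 2-factors with both parities of the number of cycles. Both parities need not occur: every 2-factor of the dodecahedron has one or three cycles.
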